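# Tension Bounds for Static Black Brane Spacetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider static black holes and black branes that are asymptotic to Minkowski spacetime times a torus with periodic spinors. No symmetry other than time translation is assumed. We derive an exact law for the total gravitational tension, which shows that it is strictly positive. The law bounds the tension from below in terms of the surface gravity, the horizon area, and the lowest Dirac eigenvalue of the horizon. For a black hole localized on a circle the eigenvalue can be eliminated, and the resulting bound is saturated by the known small mass expansion through second order. The law holds in vacuum, in Einstein–Maxwell theory, and for a range of form fields.

## 1. Introduction and Summary of Results

A black object in a spacetime with a compact direction pulls on that direction. The strength of the pull is the gravitational tension $\mu$ which, like the ADM mass $M$, is measured at infinity. Traschen and Fox [1] defined this charge and related its variation to the geometry of the horizon. For static perturbations of a translation invariant black string in vacuum, their law reads

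$$\delta\mu=-\frac{A\,\delta\kappa}{8\pi L},\tag{1}$$

where $\kappa$ is the surface gravity, $A$ is the horizon area, and $L$ is the length of the circle.

Equation (1) is a linear statement, and it requires a Killing field along the circle. Non-uniform strings and localized black holes have no such Killing field. They obey a first law and a Smarr relation [2–5], but these identities fix neither the sign nor the size of $\mu$. Here we show that the horizon geometry constrains $\mu$ itself, with no use of perturbation theory or of spatial symmetry.

Let the spacetime have dimension $D=1+n+k$ and be asymptotic to $\mathbb R^{1,n}\times T^k$, with $n\ge3$ and $k\ge1$. The circles have lengths $L_a$ and tensions $\mu_a$. We set $G=1$ and write

$$\mathcal T=\sum_{a=1}^kL_a\mu_a,\qquad \beta=\frac{D-2}{D-3}.$$

For a single circle, $\mathcal T=L\mu$. Let $\lambda$ be the smallest absolute value of an eigenvalue of the Dirac operator on the horizon cross section. The precise assumptions are given in Section 2. In this summary we take a vacuum spacetime with a connected horizon.

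First, we show that the horizon spectrum is bounded by the surface gravity,

$$\lambda>\beta\kappa.\tag{2}$$

An asymptotically flat Schwarzschild black hole has $\lambda=\beta\kappa$. A compact direction always opens a gap.

Second, we show that this gap forces a tension,

$$\mathcal T\ \ge\ (D-2)\,\frac{\kappa A}{8\pi}\,\frac{\lambda-\beta\kappa}{\lambda+\beta\kappa}\ >\ 0.\tag{3}$$

The difference between the two sides is an explicit non-negative integral. Section 4 gives the general form, which allows several horizon components, electric charge, and other matter.

Third, we apply (3) to a black hole localized on a circle. If the horizon is conformal to a round sphere, as it is for spherical horizons with $SO(D-2)$ symmetry, then

$$L\mu\ \ge\ (D-2)\,\frac{\kappa A}{8\pi}\,\frac{\kappa_0-\kappa}{\kappa_0+\kappa}.\tag{4}$$

Here $\kappa_0$ is the surface gravity of the Schwarzschild black hole of area $A$. This bound involves only the variables that appear in (1). Integrating it with the first law gives lower bounds on the area and the tension in terms of $M$ and $L$. These agree with the small mass expansion [8–10] through second order.

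A few remarks will place these results. Traschen [6] gave a spinor argument for positive tension in spacetimes without horizons, and left horizons as an open problem. Shiromizu, Ida and Tomizawa [7] included horizons in the corresponding argument for the mass, but not for the tension. The inequality $\mu\ge0$ for black holes on a circle has been quoted on the basis of these papers, for example in [3]. We know of no earlier proof of it for a general static horizon, nor of an earlier nonperturbative lower bound such as (3).

Our tools come from black hole uniqueness theory and spin geometry. The conformal factors generalize those of Bunting and Masood-ul-Alam [11] and their charged versions [12]. The spinor identity is Witten's [13], which was extended to compact extra dimensions in [14]. Herzlich [15] combined it with a spectral boundary condition and a conformal change in order to bound the mass. Hijazi, Montiel and Zhang [16] bounded boundary Dirac eigenvalues by mean curvature. Raulot [17] used these last two ideas together to reprove the uniqueness of the Schwarzschild solution, and his argument is the closest to ours. The new points are that a torus at infinity makes (2) strict, and that the mass of the conformal metric then measures the tension.

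Section 2 sets up the charges, and Section 3 gives the spinor identity. Section 4 proves the general forms of (2) and (3). Examples follow in Section 5 and closing comments in Section 6. Appendix A constructs the spinors.

## 2. Static Spacetimes with a Torus at Infinity

### 2.1 Assumptions

Write the metric as $ds^2=-V^2dt^2+g$, where $g$ is a metric on a connected $(D-1)$-manifold $\Sigma$. The symbols $\nabla$, $\Delta$ and $R$ refer to $g$. Let $\rho$ be the energy density and $P$ the trace of the spatial stress. The Einstein equation implies

$$R=16\pi\rho,\qquad \Delta V=\frac{8\pi}{D-2}\,V\,[(D-3)\rho+P].\tag{5}$$

We make four assumptions.

**(i) Regular horizons.** The boundary $H$ of $\Sigma$ is compact and non-empty, with components $H_i$ of area $A_i$. The fields are smooth up to $H$, and $V>0$ in the interior. Each $H_i$ is a non-degenerate static horizon. Thus it is totally geodesic, $V=0$ on it, and $\partial_\nu V=\kappa_i$ is a positive constant, where $\nu$ is the unit normal pointing into $\Sigma$.

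**(ii) Asymptotics.** Outside a compact set, $\Sigma$ is $(\mathbb R^n\setminus\text{ball})\times T^k$, with coordinates $(y^I,z^a)$ and $r=|y|$. There

$$V^2\simeq1-\frac{c_t}{r^{n-2}},\quad g_{IJ}\simeq\Big(1+\frac{c_s}{r^{n-2}}\Big)\delta_{IJ},\quad g_{ab}\simeq\delta_{ab}+\frac{c_{ab}}{r^{n-2}},\quad g_{Ia}\simeq0.\tag{6}$$

The errors are $O(r^{2-n-\alpha})$ for some $0<\alpha\le1$, and each of their first two derivatives gains a factor $r^{-1}$. The stress-energy is $O(r^{-n-\alpha})$.

**(iii) Periodic spinors.** $\Sigma$ has a spin structure which is periodic around the torus at infinity. The horizon carries the induced spin structure. This assumption holds for localized black holes, where $\Sigma$ is $\mathbb R^n\times T^k$ with balls removed. It also holds for uniform and non-uniform branes, where $\Sigma=(\mathbb R^n\setminus\text{ball})\times T^k$. It excludes Kaluza–Klein bubbles, for which the positive mass theorem itself fails [18].

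**(iv) Matter.** One of the following holds.

*(a)* For some constant $0\le\eta\le1$,

$$\rho\ge0,\qquad -(D-3)\rho\le P\le-\eta(D-3)\rho.\tag{7}$$

Vacuum is included, with $\eta=1$. In case (a) we set $\Phi=0$.

*(b)* The only matter is an electric Maxwell field. Its potential $\Phi$ is normalized so that, with $E=\nabla\Phi/V$,

$$\Delta V=E\cdot\nabla\Phi,\qquad \Delta\Phi=E\cdot\nabla V,\qquad R=\beta|E|^2.\tag{8}$$

The field $E$ is smooth up to $H$, and $\Phi$ equals a constant $\Phi_i$ on $H_i$. At infinity $\Phi\simeq c_\Phi r^{2-n}$, with errors as in (6). In case (b) we set $\eta=1$.

In both cases $R\ge0$ and $\Delta V\ge0$.

### 2.2 Mass, Tension and the Smarr Relation

Let $c=\sum_ac_{aa}$. To leading order the spacetime Ricci tensor of (6) is

$$R_{IJ}=\tfrac12\,[c_t-c-(n-2)c_s]\,\partial_I\partial_Jr^{2-n}.$$

The falloff of the stress-energy therefore requires $(n-2)c_s=c_t-c$.

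The mass is the ADM surface integral on a slice of constant $t$. The tension $\mu_a$ is the same integral, per unit time, on a slice of constant $z^a$ [1,2]. With $W=\Omega_{n-1}L_1\cdots L_k/16\pi$, where $\Omega_m$ is the area of the unit $m$-sphere, one finds

$$M=W(n-2)[(n-1)c_s+c]=W[(n-1)c_t-c],\tag{9}$$

$$L_a\mu_a=W[c_t-c-(n-2)c_{aa}].\tag{10}$$

We will also need the Komar integral

$$K=\frac1{8\pi}\oint_\infty\partial_rV=W(n-2)c_t=\sum_i\frac{\kappa_iA_i}{8\pi}+\frac1{8\pi}\int_\Sigma\Delta V.\tag{11}$$

It is positive, so $c_t>0$. Summing (10) gives $\mathcal T=W[kc_t-(D-3)c]$. Comparison with (9) and (11) then yields the Smarr relation [3–5]

$$\mathcal T=(D-3)(M-\beta K).\tag{12}$$

## 3. An Identity for Harmonic Spinors

We describe the plan before giving the details. By (12), a bound on $\mathcal T$ is a bound on $M-\beta K$. Rescaling $g$ by a suitable function of $V$ subtracts a multiple of $K$ from the mass and keeps the scalar curvature non-negative. The rescaling also adds a horizon term proportional to $\kappa$ to Witten's identity, and this term competes with $\lambda$.

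We use the identity twice. A conformal factor that decreases away from the horizon shows that $\lambda$ exceeds $\beta\kappa$. The surplus then allows us to take an increasing factor which subtracts more than $\beta K$ from the mass.

### 3.1 The Boundary Terms

Let $\mathcal D$ be the Dirac operator of $g$. Choose an orthonormal frame $e_A$ on $H$ and define

$$B=-\sum_A\nu\cdot e_A\cdot\nabla_A.$$

Since $H$ is totally geodesic, $B$ is the intrinsic Dirac operator of $H$, doubled with opposite signs when $\dim H$ is odd. It is self-adjoint. It anticommutes with Clifford multiplication by $\nu$, so its spectrum is symmetric about zero. Let $\lambda_i$ be its smallest non-negative eigenvalue on $H_i$. Let $\Pi$ be the projection onto the eigenspaces with non-negative eigenvalue.

Suppose we are given a constant spinor $\psi_0$ at infinity, possibly zero, and a smooth spinor $\varphi=\Pi\varphi$ on $H$. Appendix A provides a smooth solution of

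$$\mathcal D\psi=0,\qquad \Pi(\psi|_H)=\varphi,\qquad\psi\to\psi_0.\tag{13}$$

On $H$, the Dirac equation says that $\nabla_\nu\psi=-B\psi$.

Let $u>0$ be smooth and constant on each $H_i$. Suppose that $u\simeq1-Cr^{2-n}$ with errors as in (6), and that $\Delta u=O(r^{-n-\alpha})$. Set

$$\hat g=u^{4/(D-3)}g,\qquad\hat\psi=u^{-\beta}\psi.$$

By conformal covariance, $\hat\psi$ solves the Dirac equation of $\hat g$. The scalar curvature and mass of $\hat g$ are

$$\hat R=u^{-(D+1)/(D-3)}(Ru-4\beta\Delta u),\qquad \hat M=M-4\beta W(n-2)C.\tag{14}$$

The formula for $\hat M$ follows from the first expression in (9).

The Lichnerowicz formula gives $\frac12\hat\Delta|\hat\psi|^2=|\hat\nabla\hat\psi|^2+\frac14\hat R|\hat\psi|^2$. We integrate this over $\Sigma$. Infinity contributes $4\pi\hat M|\psi_0|^2$, as reviewed in Appendix A. The horizon contributes $-\frac12\int_Hu^2\,\partial_\nu(u^{-2\beta}|\psi|^2)$. Hence

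$$\int_\Sigma\Big(|\hat\nabla\hat\psi|^2+\tfrac14\hat R|\hat\psi|^2\Big)d\mathrm{vol}_{\hat g}
=4\pi\hat M|\psi_0|^2+\int_Hu^{2-2\beta}\Big(\langle B\psi,\psi\rangle+\beta\,(\partial_\nu\log u)\,|\psi|^2\Big).\tag{15}$$

When $\psi_0=0$, both sides scale alike under multiplication of $u$ by a constant. In that case $u$ may tend to any positive limit.

### 3.2 The Conformal Factors

For a constant $s$, define

$$w_s=\sqrt{(s+V)^2-\Phi^2}.\tag{16}$$

We first note the bounds

$$-\max_i|\Phi_i|\ \le\ V\pm\Phi\ <\ 1.\tag{17}$$

In case (b), equation (8) gives

$$\Delta(V\pm\Phi)=\pm E\cdot\nabla(V\pm\Phi).\tag{18}$$

These functions tend to $1$ at infinity. They have no maximum on $H$, where their inward derivative is $\kappa_i>0$. The maximum principle then gives (17), and in particular $|\Phi_i|<1$. In case (a), the upper bound follows in the same way from $\Delta V\ge0$, and the lower bound is just $V\ge0$.

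It follows that $w_s$ is smooth and positive if $s\le-1$ or $s>\max_i|\Phi_i|$. Except for $s=-1$, it tends to a positive constant at infinity, and after normalization it has the asymptotics required in Section 3.1. On $H_i$,

$$\partial_\nu\log w_s=\frac{s\,\kappa_i}{s^2-\Phi_i^2}.\tag{19}$$

Next we show that

$$Rw_s-4\beta\Delta w_s\ge0\tag{20}$$

for $s\le-1$, and also for $s>\max_i|\Phi_i|$ provided that $s\ge1-2\eta$.

In case (a) with $s\le-1$, the left side is $Rw_s+4\beta\Delta V\ge0$. In case (a) with $s>0$, equations (5) and (7) give

$$Rw_s-4\beta\Delta w_s=16\pi\Big[(s-V)\rho-\frac{2VP}{D-3}\Big]\ge16\pi\rho\,[s-(1-2\eta)V].$$

This is non-negative because $0\le V<1$.

In case (b), let $Y_\pm=\nabla\log|s+V\pm\Phi|$. Then $\nabla\log w_s=\frac12(Y_++Y_-)$, and (18) gives

$$\Delta\log w_s=\tfrac12\big[E\cdot(Y_+-Y_-)-|Y_+|^2-|Y_-|^2\big].$$

Using $R=\beta|E|^2$, we find

$$Rw_s-4\beta\Delta w_s=\beta\,w_s\,|E-Y_++Y_-|^2\ge0.$$

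This establishes (20).

## 4. Constraint on the Tension

### 4.1 Horizon Spectrum and Surface Gravity

Fix a component $H_i$. Let $\varphi$ be an eigenspinor of $B$ with eigenvalue $\lambda_i$, supported on $H_i$ and of unit $L^2$ norm. Solve (13) with this $\varphi$ and with $\psi_0=0$. Then $\psi|_H=\varphi+\chi$, where $\chi$ lies in the negative spectral subspace of $B$.

Apply (15) with $u=w_{-1-\epsilon}$ and $\epsilon>0$. By (20), $\hat R\ge0$. On each component of $H$, both $u$ and $\partial_\nu\log u$ are constant, so there are no cross terms between $\varphi$ and $\chi$. By (19), $\partial_\nu\log u<0$, so the contribution of $\chi$ is non-positive. Therefore

$$\int_\Sigma|\hat\nabla\hat\psi|^2\,d\mathrm{vol}_{\hat g}\le\big[(1+\epsilon)^2-\Phi_i^2\big]^{1-\beta}\Big(\lambda_i-\frac{\beta(1+\epsilon)\kappa_i}{(1+\epsilon)^2-\Phi_i^2}\Big).\tag{21}$$

The spinor $\psi$ does not depend on $\epsilon$, and $w_{-1-\epsilon}\to w_{-1}>0$ smoothly on compact sets. By Fatou's lemma, (21) also holds at $\epsilon=0$. Thus $\lambda_i\ge\beta\kappa_i/(1-\Phi_i^2)$.

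Suppose that equality holds. Then $\hat\psi$ is a nonzero parallel spinor for $\hat g=w_{-1}^{4/(D-3)}g$, so this metric is Ricci flat. We now show that the torus at infinity rules this out.

The factors of $w_{-1}^2$ behave as

$$1-V\mp\Phi\simeq(\tfrac12c_t\mp c_\Phi)\,r^{2-n},$$

and both coefficients are positive. In case (a) this is the statement $c_t>0$. In case (b), let $f=r^{2-n}+r^{3/2-n}$. For large $r$,

$$(\Delta\mp E\cdot\nabla)f=\tfrac12\big(n-\tfrac32\big)r^{-n-1/2}+O(r^{2-2n})>0.$$

The same operator annihilates the positive function $1-V\mp\Phi$. By the maximum principle, that function exceeds a positive multiple of $f$ at large $r$, which proves the claim.

We may therefore write $\hat g=e^{2\omega}g$ with

$$\omega=-\sigma\log r+\text{const}+O(r^{-\alpha}),\qquad\sigma=\frac{2(n-2)}{D-3},$$

and this expansion may be differentiated twice. The conformal transformation of the Ricci tensor gives, along any torus direction,

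$$\hat R_{aa}=-\Delta\omega-(D-3)|\nabla\omega|^2+o(r^{-2})=-\frac{\sigma(n-2)}{r^2}+o(r^{-2}).$$

This is not zero, so equality is impossible. Every horizon component thus satisfies

$$\lambda_i>\frac{\beta\kappa_i}{1-\Phi_i^2}.\tag{22}$$

When $\Phi=0$ this is (2).

### 4.2 The Tension Law

Let $v_i>|\Phi_i|$ be the solution of

$$\frac{\beta\kappa_i\,v_i}{v_i^2-\Phi_i^2}=\lambda_i,\tag{23}$$

and let $v_H=\max_iv_i$. When $\Phi=0$, we have simply $v_i=\beta\kappa_i/\lambda_i$. The left side of (23) decreases with $v_i$, so (22) says that $v_H<1$.

Choose any $v\ge\max(v_H,1-2\eta)$, and take $u=w_v/(1+v)$. Then $\hat R\ge0$ by (20). Equations (19) and (23) give $\beta\,\partial_\nu\log u\le\lambda_i$ on $H_i$. At infinity $C=c_t/[2(1+v)]$, so (11) and (14) give

$$\hat M=M-\frac{2\beta K}{1+v}.\tag{24}$$

Now solve (13) with $\varphi=0$ and $|\psi_0|=1$. On $H_i$ the spinor $\psi$ contains only modes with eigenvalue at most $-\lambda_i$. Let $\mathcal E\ge0$ denote the left side of (15), and let $\mathcal J$ be minus the horizon integral there. Then $4\pi\hat M=\mathcal E+\mathcal J$, and

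$$\mathcal J\ \ge\ \sum_i\int_{H_i}u^{2-2\beta}\,(\lambda_i-\beta\,\partial_\nu\log u)\,|\psi|^2\ \ge\ 0.\tag{25}$$

Substituting (24) into the Smarr relation (12), we obtain the exact law

$$\mathcal T=(D-2)\,K\,\frac{1-v}{1+v}+\frac{D-3}{4\pi}\,(\mathcal E+\mathcal J).\tag{26}$$

The choice $v=1$ is always allowed. Since $v_H<1$, the coefficient of $|\psi|^2$ in (25) is then strictly positive. If $\mathcal E+\mathcal J$ vanished, $\hat\psi$ would be parallel and would vanish on $H$. It would then vanish everywhere, contrary to $|\psi_0|=1$. Hence $\mathcal T>0$.

We have arrived at our central result. *Every static spacetime obeying (i)–(iv) has $v_H<1$ and $\mathcal T>0$. Moreover,*

$$\boxed{\ \mathcal T\ \ge\ (D-2)\,K\,\frac{1-v}{1+v}\qquad\text{for all }v\ge\max(v_H,\,1-2\eta),\ }\tag{27}$$

*where $K\ge\sum_i\kappa_iA_i/8\pi$, with equality in vacuum.*

For a connected vacuum horizon, the choice $v=v_H$ gives (3).

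## 5. Examples

### 5.1 Black Strings and Branes

A uniform vacuum brane of radius $r_0$ has horizon $S^{n-1}\times T^k$, with

$$\lambda=\frac{n-1}{2r_0},\qquad\kappa=\frac{n-2}{2r_0},\qquad\mathcal T=\frac{kK}{n-2}.$$

Thus $v_H=1-k/[(D-3)(n-1)]$, in agreement with (2). The lower bound in (3) is a fraction $v_H/(1+v_H)$ of the true tension. This fraction lies between $1/3$ and $1/2$ for all $n$ and $k$. For the five dimensional string it is $3/7$.

For a non-uniform string with spherical cross sections, the horizon metric is $d\ell^2+a(\ell)^2d\Omega_{D-3}^2$ with $\ell$ periodic. Then $B=B_1+a^{-1}B_2$. Here $B_2$ is the Dirac operator of the unit sphere, so $|B_2|\ge(D-3)/2$. The operator $B_1$ is symmetric and anticommutes with $B_2$. Consequently

$$\|B\varphi\|\,\|B_2\varphi\|\ \ge\ \mathrm{Re}\int_H\langle B\varphi,B_2\varphi\rangle=\int_Ha^{-1}|B_2\varphi|^2,$$

and $\lambda\ge(D-3)/(2a_{\max})$. In vacuum, (27) therefore holds with the explicit value $v=2(D-2)\kappa a_{\max}/(D-3)^2$.

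### 5.2 Localized Black Holes

Take $k=1$ and a vacuum spacetime whose horizon is conformal to a round $S^{D-2}$. This includes every $SO(D-2)$-invariant spherical horizon, since such a metric is conformally flat.

Hijazi's inequality [19] states that a closed spin manifold of dimension $m\ge3$, volume $A$ and Yamabe constant $\mathcal Y$ has

$$\lambda^2\ge\frac{m}{4(m-1)}\,\mathcal Y\,A^{-2/m}.$$

For the round conformal class, $\mathcal Y=m(m-1)\Omega_m^{2/m}$. Writing $A=\Omega_{D-2}r_A^{D-2}$, we find $\lambda\ge(D-2)/(2r_A)$.

The Schwarzschild black hole with the same area has

$$\kappa_0=\frac{D-3}{2r_A},\qquad M_0=\frac{\beta\kappa_0A}{8\pi}.$$

Therefore $v_H\le\tau\equiv\kappa/\kappa_0$, and (27) with $v=\tau$ gives (4). Since $\beta K=\tau M_0$, equation (12) shows that (4) is equivalent to

$$M\,(1+\tau^{-1})\ge2M_0.\tag{28}$$

Now consider a smooth family of such solutions at fixed $L$, parametrized by $M$. The first law $dM=\kappa\,dA/8\pi$ [3,5] gives $dM_0/dM=\tau^{-1}$. Inequality (28) becomes the monotonicity formula

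$$\frac{d}{dM}\Big(\frac{M_0-M}{M^2}\Big)\ \ge\ 0.\tag{29}$$

To integrate (29) we use one input from perturbation theory. On the branch of small black holes [8,9],

$$M_0=M\,[1+x+o(x)],\qquad x=\frac{8\pi\,\zeta(D-3)\,M}{(D-2)\,\Omega_{D-2}\,L^{D-3}},$$

where $\zeta$ is the Riemann zeta function. It follows from (29) that $M_0\ge M(1+x)$ along this branch for as long as $M$ increases.

Equation (12) reads $L\mu=(D-3)(M-\tau M_0)$, while (28) gives $\tau\le M/(2M_0-M)$. Hence $L\mu/M\ge(D-3)(M_0-M)/(2M_0-M)$, and the right side increases with $M_0$. Using also $A\propto M_0^\beta$, we obtain

$$A\ \ge\ A_{\rm Schw}(M)\,(1+x)^{\beta},\qquad\frac{L\mu}{M}\ \ge\ (D-3)\,\frac{x}{1+2x}.\tag{30}$$

Here $A_{\rm Schw}(M)$ is the area of the uncompactified black hole of mass $M$. These inequalities do not require $x$ to be small.

Chu, Goldberger and Rothstein [10] computed the small mass expansion to second order. In our notation, their equations (52) and (49) are

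$$\frac{A}{A_{\rm Schw}}=1+\beta x+\tfrac12\beta(\beta-1)x^2+\dots,\qquad\frac{L\mu}{M}=(D-3)(x-2x^2+\dots).$$

These are exactly the expansions of the lower bounds in (30), in every dimension. The perturbative solution therefore saturates (28), and with it (3) and (4), through second order. In particular, the coefficient $D-2$ in (3) cannot be increased.

### 5.3 Form Fields

A static magnetic $q$-form field strength has $P=(2q-D+1)\rho$. The electric field of a $(p+1)$-form potential has $P=(D-2p-3)\rho$. Positive dilaton prefactors do not change these ratios, and a static massless scalar has $P=-(D-3)\rho$.

Condition (7) therefore holds for the field of an electric or magnetic $p$-brane, with any massless scalars, whenever $(D-3)/2\le p\le D-3$. The constant is

$$\eta=\frac{2p+3-D}{D-3}.$$

The same range of form degrees appears in the no-hair theorem of [20]. It includes charged strings in five dimensions and 2-branes for $D\le7$. It also includes the M5-brane, for which $\eta=1/4$. In all these cases (27) applies and the total tension is positive, whether or not the brane is uniform.

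## 6. Concluding Remarks

Equation (1) shows that the horizon controls small changes in the tension of a uniform brane. Equation (27) shows that it also sets a positive floor for the tension of any static solution obeying (i)–(iv). The floor is fixed by the excess of the horizon Dirac eigenvalue over $\beta\kappa$. For a small black hole, this excess comes from the redshift caused by its periodic images. For a string, it comes from the shape of the horizon.

The results have definite limits. For $k\ge2$ we bound the sum $\sum_aL_a\mu_a$, and not the separate tensions. The bound is not saturated by uniform branes. We have not treated rotation, degenerate horizons, or bubbles, although (22) holds for any spin structure. Finally, form fields with $P>0$ are covered only in the Maxwell case, so the eleven dimensional M2-brane lies outside our hypotheses.

## Appendix A. Existence of the Harmonic Spinors

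The construction follows the standard one [13–15]. Extend $r$ to a positive function on $\Sigma$, and let $\|\cdot\|$ be the $L^2$ norm. For a smooth spinor $\xi$ of compact support, which need not vanish on $H$,

$$\|\xi/r\|\le\text{const}\cdot\|\nabla\xi\|.\tag{31}$$

This follows from the Hardy inequality in $\mathbb R^n$ with $n\ge3$, the bound $|\nabla|\xi||\le|\nabla\xi|$, and the connectedness of $\Sigma$.

Let $\mathcal H$ be the completion of these spinors in the norm $\|\nabla\xi\|$. Let $\mathcal H_0$ be the closed subspace on which $\Pi(\xi|_H)=0$. The integrated Lichnerowicz formula is

$$\|\mathcal D\xi\|^2=\|\nabla\xi\|^2+\frac14\int_\Sigma R|\xi|^2-\int_H\langle B\xi,\xi\rangle.\tag{32}$$

It extends to $\mathcal H$ by (31) and the trace theorem. On $\mathcal H_0$ it gives $\|\mathcal D\xi\|\ge\|\nabla\xi\|$. Hence $\mathcal D:\mathcal H_0\to L^2$ is injective and has closed range.

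Suppose that $\chi\in L^2$ is orthogonal to the range. Then $\chi$ is a weak solution of $\mathcal D\chi=0$ with the adjoint boundary condition, which says that $\chi|_H$ has no positive modes. Both boundary conditions are elliptic conditions of Atiyah–Patodi–Singer type. For such conditions, weak solutions with smooth sources are smooth up to the boundary [21].

Apply (32) to $\theta\chi$, where the cutoff $\theta$ equals $1$ for $r\le r_1$ and has $|\nabla\theta|\le2/r_1$. This gives $\|\nabla(\theta\chi)\|\le2\|\chi\|/r_1$. Letting $r_1\to\infty$, we see that $\chi$ is parallel. Since $\Sigma$ has infinite volume, $\chi=0$. Thus $\mathcal D$ maps $\mathcal H_0$ onto $L^2$.

By (iii), the orthonormalized coordinate frame trivializes the spinor bundle at large $r$, so the constant spinor $\psi_0$ is defined there. Choose a smooth $\psi_1$ that equals $\varphi$ on $H$ and $\psi_0$ at large $r$. Then $\mathcal D\psi_1=O(r^{1-n})$ is square integrable. Solve $\mathcal D\xi=-\mathcal D\psi_1$ with $\xi\in\mathcal H_0$. The spinor $\psi=\psi_1+\xi$ solves (13), and $\psi-\psi_1\in\mathcal H$ is the precise meaning of $\psi\to\psi_0$.

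It remains to justify the term at infinity in (15). For a spinor equal to $\psi_0$ at large $r$, Witten's calculation [13,14] gives the surface term

$$\frac14|\psi_0|^2\oint_\infty(\partial_j\hat g_{Ij}-\partial_I\hat g_{jj})\,dS^I=4\pi\hat M|\psi_0|^2,$$

where $j$ runs over all spatial directions. The terms quadratic in the metric perturbation contribute $O(r^{2-n})$ and drop out.

By (31) and $\hat R=O(r^{-n-\alpha})$, every term in the integrated Lichnerowicz formula for $\hat g$ is continuous under the addition of elements of $\mathcal H$. The formula therefore holds, with the same surface term, on all of $\psi_1+\mathcal H$. Since $u-1=O(r^{2-n})$ and $\nabla u=O(r^{1-n})$, the spinor $\hat\psi=u^{-\beta}\psi$ belongs to this space. This completes the derivation of (15).
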